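\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pw}{\mathbf{P}_w}
\newcommand{\Ew}{\mathbf{E}_w}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sign changes of a diffusion in random environment]{Diffusion in random environment and\\ the sign changes of its quenched law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At time $t$, a diffusion in a Brownian environment is localized near a point $b_{\log t}$ determined by the environment. Cheliotis computed the generating function of the number of sign changes of $b$. We prove that his formula holds for the diffusion itself, with an error estimate that is uniform in the length of the time interval. For the number of times the bulk of the quenched law crosses the origin, this is true for every value of the argument $z$. For the sign changes of the quenched mean and median, it is true for $|z|\le1$. This confirms the persistence exponent and the lower deviations that Le Doussal, Monthus and Fisher predicted for the thermal average. We also show that their prediction for its large upper deviations is false.
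\end{abstract}

\maketitle

\section{Introduction}

Let $w$ be a two-sided standard Brownian motion with $w(0)=0$ and law $\PP$. Given $w$, let $\Pw$ be the law of the diffusion $X$ that starts at $0$ and has generator
\[
\frac12e^{w(y)}\frac{d}{dy}\Big(e^{-w(y)}\frac{d}{dy}\Big).
\]
This is the continuous analog of Sinai's walk \cite{SI}. Schumacher \cite{SC} and Brox \cite{BR} proved that $(X_t-b_{\log t})/\log^2t\to0$ in probability, where $b$ is the following functional of $w$. A point $y$ is an \emph{$x$-minimum} if, on both sides of $y$, the path reaches $w(y)+x$ before going below $w(y)$. An \emph{$x$-maximum} is an $x$-minimum of $-w$. These points alternate \cite{NP}, and $b_x$ is the $x$-minimum among the two of them that enclose the origin.

Let $k(a,a')$ be the number of sign changes of $b$ in $[a,a']$. By scaling, $\Psi(z,x):=\EE z^{k(a,ax)}$ does not depend on $a$. The main theorem of Cheliotis \cite{C1} and its corollaries give the following.

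\begin{fact}\label{Ch}
For $x\ge1$ the function $\Psi(\cdot,x)$ is entire, and for $z\notin(-\infty,-5/4]$,
\[
\Psi(z,x)=\frac{\frac{z-1}3-\lambda_2}{\lambda_1-\lambda_2}\,x^{\lambda_1}+\frac{\lambda_1-\frac{z-1}3}{\lambda_1-\lambda_2}\,x^{\lambda_2},\qquad \lambda_{1,2}=\lambda_{1,2}(z)=\frac{-3\pm\sqrt{5+4z}}2 .
\]
As $x\to\infty$, the ratio $k(1,x)/\log x$ tends to $1/3$ a.s. It satisfies a large deviation principle with speed $\log x$ and rate function $I(g)=\sup_{z>0}\{g\log z-\lambda_1(z)\}$.
\end{fact}

These formulas first appeared in the renormalization group analysis of Le Doussal, Monthus and Fisher \cite[Section IV.A]{LMF}. There they are predictions for the returns to the origin of the \emph{thermal average} $\Ew X_t$, and the persistence exponent was studied numerically in \cite{RI}. Fact \ref{Ch}, however, concerns only the environment, and \cite{C1} asks what it implies for the diffusion. Two answers are known. Cheliotis \cite{C2} showed that the favorite point of $X$ almost surely follows $b$. Devulder \cite{DE} showed that additive functionals of Sinai's walk stay positive up to time $t$ with probability $(\log t)^{\lambda_1(0)+o(1)}$.

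Here we transfer the generating function itself to the diffusion. Localization is not enough for this, because $\Psi$ is dominated by environments of polynomially small probability, and the approximation of $X$ by $b$ also fails with polynomially small probability. For the thermal average and large $z$, the exceptional environments turn out to dominate.

The results are stated below. Section \ref{prelim} sets up the tools, Section \ref{proofs} proves the theorems and the corollaries, and Section \ref{lemmata} contains the proofs of four technical lemmata.

\subsection{Sign changes of the quenched law}
Put
\[
u(t)=\Pw(X_t>0)-\Pw(X_t<0),\qquad \bar X(t)=\Ew X_t .
\]
For $\kappa\in[0,1)$, let $N_\kappa(a,a')$ be the largest $n$ for which there are times $e^a\le t_0<\dots<t_n\le e^{a'}$ at which $u$ is alternately greater than $\kappa$ and less than $-\kappa$. If there are no such times, it is $0$. Thus $N_0$ counts the sign changes of the quenched median. For $\kappa>0$, $N_\kappa$ counts the passages of a fraction $(1+\kappa)/2$ of the quenched mass from one side of the origin to the other. Let $\bar N(a,a')$ be the number of sign changes of $\bar X$ in $[e^a,e^{a'}]$. We use the conventions $0^0=1$, and $z^\infty=0$ for $|z|\le1$.

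\begin{theorem}\label{thm1}
Let $\eps>0$. The estimate
\begin{equation}\label{main}
\big|\EE z^{N(a,ax)}-\Psi(z,x)\big|\le C\,a^{-1+\eps}\,x^{\lambda_1(|z|)}\qquad\text{for all }a\ge1,\ x\ge1
\end{equation}
holds in the following cases.
\begin{enumerate}
\item[(i)] $N=N_\kappa$ with $\kappa\in(0,1)$, and $z\in\mathbb C$ is arbitrary. The constant depends only on $\eps$, $\kappa$ and an upper bound for $|z|$.
\item[(ii)] $N=\bar N$ or $N=N_0$, and $|z|\le1$. The constant depends only on $\eps$.
\end{enumerate}
\end{theorem}

The formula of Fact \ref{Ch} is the limit $a\to\infty$. For $z\ge0$ it shows that $\Psi(z,x)\asymp x^{\lambda_1(z)}$, locally uniformly in $z$. So \eqref{main} then bounds the \emph{relative} error, uniformly in $x$. Taking $z=0$ gives the persistence probability.

\begin{corollary}\label{cor1}
For each of the above counts, uniformly in $x\ge1$,
\[
\PP(N(a,ax)=0)=(1+O(a^{-1+\eps}))\,\Psi(0,x).
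\]
In particular, for every large fixed $s$, the probability that the thermal average keeps its sign on $[s,t]$ is of exact order $(\log t)^{-(3-\sqrt5)/2}$.
\end{corollary}

\begin{corollary}\label{cor2}
\textup{(i)} For $\kappa\in(0,1)$ and $a\ge1$, the ratio $N_\kappa(a,ax)/\log x$ satisfies the large deviation principle with speed $\log x$ and rate function $I$.

\textup{(ii)} For $N=\bar N$ or $N_0$, every large fixed $a$, and $0\le g<1/3$,
\[
\PP(N(a,ax)\le g\log x)=x^{-I(g)+o(1)}.
\]
\end{corollary}

\begin{corollary}\label{cor3}
For each of the above counts there is a.s.\ an $a$ such that $|N(a,x)-k(a,x)|\le1$ for all $x\ge a$. In particular $N(a,x)/\log x\to1/3$.
\end{corollary}

\subsection{The process $b$ and the thermal average}
The prediction of \cite{LMF} covers the upper deviations of $\bar N$ as well. This part of it fails.

\begin{theorem}\label{thm2}
There is an absolute constant $C$ such that, for all $a\ge1$ and $g\ge1$,
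\[
\liminf_{x\to\infty}\frac{\log\PP(\bar N(a,ax)\ge g\log x)}{\log x}\ge-g\log g-Cg .
\]
\end{theorem}

Since $I(g)=2g\log g+O(g)$, the predicted exponent is too large, asymptotically by a factor of at least two. Choosing $g=ze^{-C-1}$ shows that $\EE z^{\bar N(a,ax)}\ge x^{cz-o(1)}$ for large $z$, whereas $\lambda_1(z)\sim\sqrt z$. Hence Theorem \ref{thm1}(ii) cannot be extended to all $z$ for the mean.

The reason is that, at a cost independent of $x$, the origin can be the top of a hill. The quenched law then splits into two packets that move away from each other. Their masses stay fixed, so $u$ hardly changes, but a jump of either packet can change the sign of the mean. Such splittings are noted in \cite{LMF}, but do not enter the computation of $I$ there.

Two questions remain open. We do not determine the true upper deviations of $\bar N$. We also do not prove \eqref{main} for $N_0$ when $|z|>1$, although we expect it to hold.

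\section{Preliminaries}\label{prelim}

The letters $c,C$ denote positive constants whose values may change. They never depend on $w$, $a$, $x$ or $H$.

\subsection{The environment}
Put $w_\pm(y)=w(\pm y)$ for $y\ge0$. Quantities attached to one half-line carry the subscript $\pm$, which is dropped when a statement applies to either. Let
\[
\tau(x)=\inf\Big\{y:\max_{[0,y]}w-\min_{[0,y]}w>x\Big\},\qquad M(x)=\max_{[0,\tau(x)]}w,\qquad \Delta=M_--M_+ .
\]
Let $\F_x$ be generated by the paths $w_\pm$ stopped at $\tau_\pm(x)$. Set $v(x)=1$ if $w(\tau(x))=M(x)$, and $v(x)=0$ if $w(\tau(x))=M(x)-x$. Then $M$ is piecewise linear with slope $v$. We call the jumps of $v_+$ and $v_-$ \emph{switches}.

By the gambler's ruin formula, given $\F_x$, the process $v$ has no jump in $(x,x']$ with probability $x/x'$. By the strong Markov property, the switches of the two half-lines are therefore independent $(\F_x)$-Poisson processes of intensity $dx/x$. The same formula shows that $M_+(x)$ and $M_-(x)$ are independent and uniform on $[0,x]$. In particular, a.s.\ $\Delta\neq0$ at every switch. See \cite{IM} for this decomposition of the Brownian range.

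As in \cite{DGZ}, the sign of $b$ is found by comparing two independent heights. Suppose that $x$ is not a switch and that $h:=M_+(x)<M_-(x)$. Let $y_+$ be the location of the minimum of $w_+$ before it first rises by $x$. Then $w\le h$ on $[0,y_+]$ and $w(y_+)\le h-x$, while $w_-$ exceeds $h$ before reaching $h-x$. So $y_+$ is an $x$-minimum and $(0,y_+)$ contains no $x$-maximum. Hence $b_x=y_+>0$. By symmetry, \emph{$k$ counts the sign changes of $\Delta$.}

In the next two lemmata $z\ge0$, and $C$ depends only on an upper bound for $z$. Note that $\lambda_1(z)>-1$.

\begin{lemma}\label{cond}
For $a\le a'$ we have $\EE[z^{k(a,a')}\mid\F_a]\le C(a'/a)^{\lambda_1(z)}$.
\end{lemma}

\begin{proof}
Call the half-line with the smaller $M$ the leader, and let $M^*,v^*$ be its values of $M,v$. Then $k$ counts changes of leader. Record each excursion of $w$ below its running maximum by the height $h$ at which it starts and the lowest level $-\delta$ that it reaches. By It\^o's theory, on each half-line these pairs form a Poisson process of intensity $(h+\delta)^{-2}dh\,d\delta$. Moreover $M(x)=\inf\max(h,x-\delta)$, the infimum being over its points.

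While $v^*=1$, the height $M^*$ grows and the depth $x-M^*$ is constant. This lasts until $M^*$ meets a point with $\delta>x-M^*$. Each half-line supplies such a point at rate $1/x$, and the one that does so leads next. Then $v^*=0$ until the depth reaches $\delta$, which happens at rate $1/x$. So in the time $\log x$, the process $v^*$ is a Markov chain. It jumps from $0$ to $1$ at rate $1$. It jumps from $1$ to $0$ at rate $1$ with a change of leader, and at rate $1$ without one. Since $\lambda_1^2+3\lambda_1+1=z$, the process
\[
Y_x=(x/a)^{-\lambda_1}z^{k(a,x)}(1+\lambda_1v^*(x)),\qquad x\ge a,
\]
is a martingale in the filtration of this chain.

Now condition on $\F_a$, and let $h_0=\max(M_+(a),M_-(a))\le a$. The description changes in two ways. While $M^*<h_0$, the other half-line supplies no relevant points. When $M^*$ reaches $h_0$, its unfinished excursion, if there is one, may cause a change of leader, and the phase $v^*=0$ that follows again ends at rate $1/x$. The first change gives $Y$ a drift of at most $CY_x\,v^*(x)1_{\{M^*(x)<h_0\}}dx/x$. The second multiplies $Y$ once by a bounded factor. Since
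\[
\int_a^\infty v^*(x)1_{\{M^*(x)<h_0\}}\frac{dx}x\le\frac{h_0}a\le1,
\]
we get $\EE[Y_{a'}\mid\F_a]\le C$, which is the claim.
\end{proof}

\begin{lemma}\label{tie}
For $a\le r$ and $\ell>0$ we have $\EE[z^{k(a,r)};|\Delta(r)|\le\ell]\le C(\ell/r)(r/a)^{\lambda_1(z)}$.
\end{lemma}

\begin{proof}
Let $Z=\max(1,z)$. There is at most one sign change between consecutive switches. The density of $\Delta(a)$ is at most $1/a$, and the slope of $\Delta$ takes three values. So the event that there is no switch in $(a,r]$ contributes at most $Z(a/r)^2\,6\ell/a$, which is small enough.

Otherwise we decompose at the last switch $\sigma\le r$. By the compensation formula, the contribution is at most
\[
Z\sum_\pm\int_a^r\frac{d\sigma}\sigma\Big(\frac\sigma r\Big)^2\,\EE\big[z^{k(a,\sigma)};\,|\Delta(\sigma)+(r-\sigma)s_\pm(\sigma)|\le\ell\big],
\]
where $s_\pm(\sigma)$ is the slope that $\Delta$ would have after a switch of $v_\pm$ at $\sigma$. Between switches, the function $\Delta(\sigma)+(r-\sigma)s_\pm(\sigma)$ has constant slope $1$ or $-1$.

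Let $\rho=2^ia\le r$, and let $n$ be the number of switches in $(\rho,2\rho]$. The $\sigma\in(\rho,2\rho]$ that satisfy the constraint have measure at most $2\ell(n+1)$, and for them $z^{k(a,\sigma)}\le z^{k(a,\rho)}Z^{n+1}$. The variable $n$ is Poisson with mean $2\log2$ and is independent of $\F_\rho$. By Lemma \ref{cond}, these $\sigma$ contribute at most $C\ell\rho r^{-2}(\rho/a)^{\lambda_1}$. Summing over $i$ finishes the proof, because $1+\lambda_1>0$.
\end{proof}

\subsection{The diffusion}
On each half-line put
\[
S(y)=\int_0^ye^{w},\qquad V(y)=2\int_0^ye^{-w},\qquad W(y)=\int_0^yV\,dS .
\]
The generator is $\frac d{dV}\frac d{dS}$. For $\lambda>0$, let $\phi$ be the positive decreasing solution of $\frac d{dV}\frac d{dS}\phi=\lambda\phi$ with $\phi(0)=1$. Put $j(y)=-\frac{d\phi}{dS}(y)=\lambda\int_y^\infty\phi\,dV$ and $m(\lambda)=j(0)$. We use the following part of Krein's theory of strings; see \cite{KW} and \cite[Chapters 6 and 15]{SSV}.

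\begin{fact}\label{Krein}
The function $m$ is a complete Bernstein function. That is, for some real constant $c_0$ and some measurable $\theta:(0,\infty)\to[0,1]$,
\[
\log m(\lambda)=c_0+\int_0^\infty\Big(\frac\xi{1+\xi^2}-\frac1{\lambda+\xi}\Big)\theta(\xi)\,d\xi,\qquad\lambda\in\mathbb C\setminus(-\infty,0].
\]
Both $X$ and the diffusion on a half-line reflected at $0$ have symmetric transition densities $q_t$ with respect to $dV$. The Laplace transforms in $t$ of $q_t(0,y)$ are $\phi(y)/(m_++m_-)$ and $\phi(y)/m$, respectively.
\end{fact}

Since $\phi$ and $j$ decrease, $j(y)\le1/S(y)$ and $\phi(y)\le m/(\lambda V(y))$. Insert these in $m=j(y)+\lambda\int_0^y\phi\,dV$ and $1=\phi(y)+\int_0^yj\,dS$. This gives the classical bounds
\begin{equation}\label{KK}
m(\lambda)\le\frac1{S(y)}+\lambda V(y),\qquad\frac1{m(\lambda)}\le S(y)+\frac1{\lambda V(y)},\qquad y>0 .
\end{equation}

Let $p_\pm(t)=\Pw(\pm X_t>0)$. By Fact \ref{Krein}, its Laplace transform is $\lambda^{-1}m_\pm/(m_++m_-)$, as in \cite{WA}. Let $F(t,y)$ be the probability that the reflected diffusion, started at $0$, is beyond $y$ at time $t$. Let $\beta(t)=\int_0^\infty F(t,y)\,dy$ be its mean. By stochastic monotonicity, $F$ and $\beta$ increase in $t$. Comparing Laplace transforms gives
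\[
\Pw(\pm X_t>y)=\int_0^tp_\pm(t-r)F_\pm(dr,y)\le F_\pm(t,y),
\]
and therefore
\begin{equation}\label{conv}
\bar X(t)=\int_0^tp_+(t-r)\,d\beta_+(r)-\int_0^tp_-(t-r)\,d\beta_-(r).
\end{equation}

The hitting time $T$ of $y'$ by the reflected diffusion has mean $W(y')$, and the expectation of $e^{-\lambda T}$ is at most $1/(1+\lambda W(y'))$. Before $T$, the process agrees with the diffusion reflected at both $0$ and $y'$, which is stochastically smaller than its equilibrium law $dV/V(y')$ on $[0,y']$. After $T$, it is stochastically larger than this law. Hence
\begin{equation}\label{Fb}
-\frac{W(y')}t\le F(t,y)-1+\frac{V(y)}{V(y')}\le\frac{e\,t}{W(y')},\qquad 0<y\le y'.
\end{equation}
In particular $F(t,y)\le et/W(y)$.

Finally, put $\Phi(x)=-\log m(e^{-x})$ and $G=\Phi_--\Phi_+$. The next lemma inverts the Laplace transform, with constants that do not depend on the environment.

\begin{lemma}\label{inv}
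We have $0\le\Phi'\le1$. For $c_+,c_-\in\{0,1\}$ put $D=|\Phi_+'-c_+|+|\Phi_-'-c_-|$. Then $D(x)\le e\int_x^{x+1}D$, and the following hold with absolute constants.
\begin{enumerate}
\item[(a)] $p_\pm(e^x)\le Ce^{\pm G(x)}$.
\item[(b)] The total variation of $x\mapsto u(e^x)$ on any interval $J$ is at most $C(1+\int_JD)$.
\item[(c)] If $c_+=c_-$, then $u(e^x)=\tanh(G(x)/2)+O(D(x))$.
\item[(d)] If $c_+=0$ and $c_-=1$, then, with $\gamma=e^{G(x)}$,
\[
p_-(e^x)=e^{-\gamma}+O(D(x)),\qquad\frac d{dx}p_+(e^x)=\gamma e^{-\gamma}+O(D(x)).
\]
\end{enumerate}
\end{lemma}

\subsection{Typical environments and clean visits}
For $H\ge2$, let $\Xi(H)$ be the supremum, over both half-lines and $2\le x\le H$, of
\[
|\log S(\tau(x))-M(x)|\qquad\text{and}\qquad|\log V(\tau(x))-(x-M(x))|.
\]
Taking $y=\tau(x)$ in \eqref{KK}, we get
\begin{equation}\label{PhiM}
|\Phi(x)-M(x)|\le\Xi(H)+\log2,\qquad2\le x\le H.
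\end{equation}
Fix a large constant $H_*$, depending on $\kappa$. Call $H$ \emph{typical} if $H\ge H_*$, $\Xi(H)\le\sqrt{\log H}$, and on both half-lines
\[
\frac1H\le\tau(1)\le\tau(H)\le H^3,\qquad\max_{[0,H/2]}|w|<\frac H2,\qquad W(H/2)\ge\exp(H^{1/4}).
\]
This event belongs to $\F_H$, since the condition on $|w|$ is decided by time $\tau(H)$ and forces $\tau(H)>H/2$. Call $H$ \emph{regular} if $H,2H,4H,\dots$ are all typical. For regular $H$,
\begin{equation}\label{far}
W(y)\ge\exp(y^{1/4})\quad\text{and}\quad\max_{[0,y]}|w|\le2y\qquad\text{for all }y\ge H.
\end{equation}

\begin{lemma}\label{typ}
We have $\PP(\Xi(H)>r)\le CH\exp(-ce^r)$. For every $A$, the probability that $H$ is not regular is $O(H^{-A})$.
\end{lemma}

\begin{lemma}\label{crude}
For $H\ge2$ there is an $\F_H$-measurable variable $R(H)$ such that $k(1,H)\le R(H)$ and $N_\kappa(1,H)\le CR(H)/\kappa$ for $\kappa>0$. For every $Z\ge1$ it satisfies $\EE Z^{R(H)}\le CH^C$, with $C=C(Z)$.
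\end{lemma}

Given $H$, put $\ell=\log^3H$. A \emph{visit} is a connected component of $\{x:|\Delta(x)|\le\ell\}$. If a visit begins at $\sigma>0$, then a.s.\ $\sigma$ is not a switch and $v_+(\sigma)\ne v_-(\sigma)$. At $\tau(\sigma)$, each path $w_\pm$ is at one end of its range. We call the visit \emph{clean} if, throughout $[\tau(\sigma),\tau(\sigma+2\ell)]$, each path stays at distance more than $\ell$ from the other end. In that case the visit equals $[\sigma,\sigma+2\ell]$, and $\Delta$ is linear on it. By the gambler's ruin formula,
\begin{equation}\label{unclean}
\PP(\text{the visit is not clean}\mid\F_\sigma)\le4\ell/\sigma .
\end{equation}

\begin{lemma}\label{clean}
Let $H$ be regular.
\begin{enumerate}
\item[(a)] If $x\le H$ and $|\Delta(x)|\ge\log^2H$, then $|u(e^x)|>\kappa$, and both $u(e^x)$ and $\bar X(e^x)$ have the sign of $\Delta(x)$.
\item[(b)] Over a clean visit contained in $[1,H]$, each of $k,N_\kappa,N_0,\bar N$ equals one.
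\end{enumerate}
\end{lemma}

\section{Proof of the Theorems and the Corollaries}\label{proofs}

For each of our counts, $N(a,a'')-N(a,a')-N(a',a'')$ is $0$ or $1$ when the terms are finite. It is $0$ if the conclusion of Lemma \ref{clean}(a) holds at $a'$. We first show that a discrepancy of order $\log H$ between $N_\kappa$ and $k$ is less likely than any power of $H$.

\begin{lemma}\label{comp}
Let $\kappa\in(0,1)$ and $\delta,A>0$. There are events $E_H\in\F_H$ with $\PP(E_H)=O(H^{-A})$ and the following property. If $H$ is regular and $E_H$ fails, then on every interval $[a,a']\subset[1,H/2]$,
\[
|N_\kappa-k|\le\delta\log H\qquad\text{and}\qquad\min(N_0,\bar N)\ge k-\delta\log H .
\]
\end{lemma}

\begin{proof}
We may assume that $H$ is large. Let $H_0=H^\gamma$ with $\gamma\in(0,1/2)$. By Lemma \ref{crude},
\[
\PP\big(R(H_0)>\delta'\log H\big)\le CH^{\gamma C(Z)-\delta'\log Z}.
\]
For any $\delta'>0$ this is $O(H^{-A})$, if we choose first $Z$ large and then $\gamma$ small. Taking $\delta'$ small disposes of the interval $[1,H_0]$.

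Let $U$ be the number of unclean visits that begin in $(H_0,H/2]$. Let $U'$ be the number of switches in this interval that are followed by another switch within distance $2\ell$. Outside an event of probability $O(H^{-A})$, there are at most $\log^2H$ switches in $[1,H]$, and so at most $1+\log^2H$ visits begin there. Given the past, each visit is counted in $U$, and each switch is counted in $U'$, with probability at most $4\ell/H_0$. The outcome is known by the time the next visit begins or the next switch occurs, respectively. Therefore
\[
\PP(\max(U,U')\ge n)\le2\big(8\ell\log^2H/H_0\big)^n+O(H^{-A}),
\]
which is $O(H^{-A})$ for a suitable constant $n$. Let $E_H$ be the event that $R(H_0)>\delta'\log H$ or $\max(U,U')\ge n$.

Cut $[a,a']\cap[H_0,H/2]$ at the endpoints of the visits. By Lemma \ref{clean}, the counts agree on the gaps and on the complete clean visits. At most $U+2$ pieces remain, and $|\Delta|\le\ell$ on each. The slope of $\Delta$ alternates between zero and nonzero at successive switches, and inside a visit a nonzero slope lasts for a length of at most $2\ell$. So the remaining pieces consist of at most $3(U+2)+2U'$ intervals without switches.

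On each such interval $k\le1$. Take $c_\pm=v_\pm$ there. Since $\Phi'-v$ has constant sign, \eqref{PhiM} gives $\int D\le4(\Xi(H)+\log2)$. By Lemma \ref{inv}(b), the variation of $u$ on the interval is $O(\sqrt{\log H})$. Thus the remaining pieces contribute $O(n)$ to $k$ and $O(n\sqrt{\log H}/\kappa)$ to $N_\kappa$. The lemma follows.
\end{proof}

\subsection*{Proof of Theorem \ref{thm1}}
Let $a'=ax$ and $\zeta=|z|$. In case (ii), fix $\kappa=1/2$ in the auxiliary statements. For $j\ge0$ put
\[
a_j=\min(2^ja,a'),\qquad H_j=2^{j+2}a .
\]
Let $B_j$ be the event that $H_j$ is not typical, or that $2^ja\le a'$ and one of the following occurs, with $\ell=\log^3H_j$:
\begin{itemize}
\item $|\Delta(a_j)|\le\ell$ or $|\Delta(a_{j+1})|\le\ell$;
\item an unclean visit begins in $(a_j,a_{j+1}]$.
\end{itemize}
Then $B_j\in\F_{H_j}$, and a.s.\ only finitely many of these events occur. Let $j^*$ be the last index for which $B_j$ occurs, with $j^*=-1$ if there is none. All $H_j$ with $j>j^*$ are regular. So Lemma \ref{clean} gives
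\begin{equation}\label{split}
N(a,a')=N(a,a_{j^*+1})+k(a_{j^*+1},a').
\end{equation}
In particular $N(a,a')=k(a,a')$ if $j^*=-1$. It therefore suffices to prove that, with $H=H_{j+1}$,
\begin{equation}\label{goal}
\EE\big[\zeta^{N(a,a')};\,j^*=j\big]\le CH^{-1+\eps}x^{\lambda_1(\zeta)},\qquad j\ge0,
\end{equation}
together with the same bound for $k$, and then to sum over $j$. The argument below applies to $k$ as well.

By Lemma \ref{crude}, there is a constant $Z$ such that $\zeta^{N+k}\le Z^{R(H)}$ when $N$ and $k$ are counted over any subintervals of $[1,H]$. In case (ii) we may take $Z=1$. If $2^ja>a'$, then $\PP(B_j)$ is smaller than any power of $H$, while $x^{\lambda_1(\zeta)}\ge1/H$. So \eqref{goal} follows from the Cauchy--Schwarz inequality.

Suppose that $2^ja\le a'$. Put $H'=\min(H,a')$, so that $H/8\le H'\le H$. Let $\eps'=\eps/3$ and $\tilde\zeta=\max(\zeta,\eps')$, where we may assume $\eps<1$. Then $\lambda_1(\tilde\zeta)\le\lambda_1(\zeta)+\eps'$. Apply Lemma \ref{comp} with $A$ large and with $\delta$ so small that $\delta|\log\tilde\zeta|\le\eps'$. In case (ii) we have $\tilde\zeta\le1$, so only the lower bound in that lemma is needed. By \eqref{split}, on $\{j^*=j\}$,
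\[
\zeta^{N(a,a')}\le\Big(H^{\eps'}\tilde\zeta^{\,k(a,H')}1_{B_j}+Z^{R(H)}1_{E_H}\Big)\,\zeta^{k(H',a')}.
\]
The expression in parentheses is $\F_H$-measurable. By Lemma \ref{cond}, the conditional expectation of the last factor given $\F_H$ is at most $C(a'/H)^{\lambda_1(\zeta)}$. By Cauchy--Schwarz, $\EE[Z^{R(H)};E_H]\le CH^{-2}$. So \eqref{goal} will follow from
\begin{equation}\label{Bj}
\EE\big[\tilde\zeta^{\,k(a,H')};B_j\big]\le CH^{-1+\eps'}(H/a)^{\lambda_1(\tilde\zeta)}.
\end{equation}

We treat the parts of $B_j$ separately. If $H_j$ is not typical, we use Lemmata \ref{typ} and \ref{crude} and Cauchy--Schwarz. For the two conditions on $|\Delta|$, we use Lemma \ref{tie} up to $a_j$ or $a_{j+1}$, and Lemma \ref{cond} afterwards.

For an unclean visit, condition on $\F_{a_j}$. The number $n$ of switches in $(a_j,H]$ is then Poisson with bounded mean. Both $k(a_j,H')$ and the number of visits beginning in $(a_j,H]$ are at most $n+1$. By \eqref{unclean}, the conditional probability of an unclean visit is at most $C\ell/H$. H\"older's inequality now bounds the conditional expectation of $\tilde\zeta^{\,k(a_j,H')}$ on this event by $CH^{-1+\eps'}$. Applying Lemma \ref{cond} on $[a,a_j]$ completes the proof of \eqref{Bj}. \qed

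\subsection*{Proof of Corollary \ref{cor2}}
Take $H=2ax$ in Lemmata \ref{typ} and \ref{comp}. They show that $N_\kappa(a,ax)/\log x$ and $k(a,ax)/\log x$ are exponentially equivalent. So (i) follows from Fact \ref{Ch} and \cite[Theorem 4.2.13]{DZ}.

For (ii), Theorem \ref{thm1} gives $\EE z^{N(a,ax)}\asymp x^{\lambda_1(z)}$ for all $z\in[0,1]$, once $a$ is large. The case $g=0$ is $z=0$. For $0<g<1/3$, choose $z\in(0,1)$ with $z\lambda_1'(z)=g$. Markov's inequality gives the upper bound. Since $\lambda_1$ is differentiable, $N/\log x\to g$ in probability under the law tilted by $z^N$. Applying this with $g'<g$ in place of $g$, and letting $g'\uparrow g$, gives the lower bound. \qed

\subsection*{Proof of Corollary \ref{cor3}}
Define the events $B_j$ with $a=1$ and $a'=\infty$. By the proof of \eqref{Bj} with $\tilde\zeta=1$, their probabilities are summable. After the last of them that occurs, Lemma \ref{clean} shows that $N$ and $k$ have the same increments, except during an unfinished clean visit. \qed

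\subsection*{Proof of Theorem \ref{thm2}}
We construct environments in which two packets of nearly equal mass take turns being the farther one from the origin. Fix $\eta\in(0,1/10]$, then $\eps>0$ small in terms of $\eta$, and then $s\ge a$ large in terms of both. For $n\ge-2$ put
\[
s_n=s(1+\eta)^n,\qquad Y_n=20s_n^2/\eta .
\]
For $0\le n\le n_*$, \emph{block $n$} is the interval $[Y_{n-2},Y_n]$ of the half-line with sign $(-1)^n$. Its length lies between $60s_n^2$ and $80s_n^2$.

Let $\psi$ be the piecewise linear function with values $0,-1,\frac12,-2$ at $0,\frac13,\frac23,1$. The \emph{rise} of a path $f$ on an interval is the maximum of $f(y')-f(y)$ over $y\le y'$ in that interval. A path within $1/20$ of $\psi$ has rise in $[1.4,1.6]$. By the pigeonhole principle, there is an $r\in[1.4,1.6]$ such that the following event has probability at least $c\eta$, with $c$ absolute: a standard Brownian motion on $[0,1]$ stays within $1/20$ of $\psi$ and has rise in $[r,r(1+\eta/4)]$. Put $\vartheta=(1+\eta/3)/r\in[0.6,0.75]$ and $Y_n'=Y_n-\vartheta^2s_n^2$. We impose four conditions.
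\begin{enumerate}
\item Before the first block of each half-line, $|w_\pm(y)+y|\le\eps$.
\item In block $n$, for $y\le Y_n'$, we have $|w(y)-w(Y_{n-2})+(y-Y_{n-2})/s_n|\le s_n/10$.
\item The path $(w(Y_n'+\vartheta^2s_n^2\,\cdot)-w(Y_n'))/(\vartheta s_n)$ on $[0,1]$ belongs to the event above. Also, $w$ oscillates by at most $1$ on each subinterval of $[Y_n',Y_n]$ of length $1/s_n$.
\item The Brownian motion that follows the last block of each half-line has a functional $\tilde W$, defined like $W$, with $\tilde W(y)\ge\exp(y^{1/4})$ for all $y\ge s_{n_*}$.
\end{enumerate}
The oscillation condition fails with probability at most $Cs_n^3e^{-cs_n}$, which is much smaller than $\eta$. Condition (4) has probability at least $1/2$, by Lemma \ref{typ} and \eqref{far}. By independence of increments, all the conditions hold with probability at least
\begin{equation}\label{cost}
c'(c\eta)^{n_*+1},
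\end{equation}
where $c$ is absolute and $c'>0$ does not depend on $n_*$. Assume that they hold.

\emph{The masses.} On block $n$ we have $w\le-s_n$, and $w\le-50s_n$ near $Y_n'$. Hence $S(y)=1+O(\eps)$ from $y=\log(1/\eps)$ to the end of the last block. At the first of these points $V\le C/\eps$, and at the second $V\ge e^{3s_{n_*}}$. By \eqref{KK}, $m_\pm(e^{-x})=1+O(\eps)$ for $s/2\le x\le2s_{n_*}$. Lemma \ref{inv}(c), with $c_\pm=0$, now gives
\begin{equation}\label{half}
p_\pm(t)=\tfrac12+O(\eps),\qquad e^s/2\le t\le e^{s_{n_*}}.
\end{equation}

\emph{The positions.} Consider the half-line of block $n$. The rise of $w$ on $[Y_n',Y_n]$ lies between $(1+\eta/3)s_n$ and $(1+2\eta/3)s_n$. Each block ends within $s_n/10$ of the running minimum, and the next one begins with a long descent. So the rise on $[0,Y_n']$ is at most $(1+2\eta/3)s_{n-2}=s_{n-1}-\eta s_{n-2}/3$. Using also (2) and the oscillation condition, we get
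\[
W(Y_n')\le Y_n^2e^{s_{n-1}-\eta s_{n-2}/3},\qquad W(Y_n)\ge s_n^{-2}e^{(1+\eta/3)s_n-2},\qquad\frac{V(Y_n'-s_n^2)}{V(Y_n')}\le Y_ne^{-s_n/2}.
\]
Let $e^{s_{n-1}}/2\le t\le e^{s_n}$. By \eqref{Fb}, $F(t,Y_n-2s_n^2)\ge1-e^{-c\eta s_n}$.

Next we bound $\int_{Y_n}^\infty et\,W(y)^{-1}dy$. The part over block $i+2$, where $i\ge n$ has the parity of $n$, is at most $Cs_i^4e^{-\eta s_i/3}$. If block $i$ is the last one on this half-line, then $W(Y_i+y)\ge\max(W(Y_i),\tilde W(y))$. By (4), the part beyond $Y_i$ is at most $Cs_i^7e^{-\eta s_i/3}+e^{-s_i}$. The total is less than $1$ for large $s$. Thus
\begin{equation}\label{pos}
Y_n-3s_n^2\le\beta(t)\le Y_n+1,\qquad e^{s_{n-1}}/2\le t\le e^{s_n}.
\end{equation}

\emph{The signs.} Take $t=e^{s_n}$ with $0\le n<n_*$, and split the integrals in \eqref{conv} at $t/2$. By \eqref{half} and \eqref{pos}, the integral for the half-line of block $n$ is at most
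\[
(\tfrac12+C\eps)(Y_n+1)+3s_n^2+1\le(\tfrac12+C\eps+\tfrac15\eta)Y_n .
\]
The integral for the other half-line is at least
\[
(\tfrac12-C\eps)(Y_{n+1}-3s_{n+1}^2)\ge(\tfrac12-C\eps+\tfrac9{10}\eta)Y_n .
\]
So $\bar X(e^{s_n})$ has the sign $(-1)^{n+1}$, and $\bar N(a,s_{n_*})\ge n_*-1$.

Finally, choose $\eta$ by $\log(1+\eta)=1/(g+10)$, and let $n_*=\lceil g\log x\rceil+1$. Then $s_{n_*}\le ax$ for large $x$, and \eqref{cost} gives the theorem. \qed

\section{Proofs of the lemmata}\label{lemmata}

\subsection*{Proof of Lemma \ref{inv}}
By Fact \ref{Krein},
\[
\Phi'(x)=\int_{\mathbb R}\chi(x-r)\,\theta(e^{-r})\,dr,\qquad\chi(r)=\frac1{4\cosh^2(r/2)}.
\]
Since $\int\chi=1$, the same formula holds for $1-\Phi'$ with $1-\theta$ in place of $\theta$. For real $r,h$ we have $\chi(r+h)\le e^{|h|}\chi(r)$, and $|\chi(r+ih)|\le4\chi(r)$ if $|h|\le2\pi/3$. This gives the first two assertions.

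Let $\Gamma$ be the boundary of $\{|\zeta|>1,\ |\arg\zeta|<2\pi/3\}$, oriented upward, and write $x_\zeta=x-\log\zeta$. The same inequalities give, for $\zeta\in\Gamma$,
\begin{gather}
|G'(x_\zeta)-(c_--c_+)|\le4|\zeta|D(x),\qquad|G(x_\zeta)-G(x)|\le\log|\zeta|+C,\label{G1}\\
G(x_\zeta)=G(x)-(c_--c_+)\log\zeta+O(|\zeta|D(x)).\label{G2}
\end{gather}
Both $\arg m_\pm(\lambda)$ lie between $0$ and $\arg\lambda$, so $|\operatorname{Im}G(x_\zeta)|\le2\pi/3$. In the strip $|\operatorname{Im}s|\le2\pi/3$, the function $L(s)=1/(1+e^{-s})$ satisfies
\[
|L(s)|\le2\min(1,e^{\operatorname{Re}s}),\qquad|L'(s)|\le4e^{-|\operatorname{Re}s|}.
\]
The Laplace transform of $p_+$ is $\lambda^{-1}L(G(-\log\lambda))$. Inverting it along $e^{-x}\Gamma$, we get
\begin{equation}\label{contour}
p_+(e^x)=\frac1{2\pi i}\int_\Gamma e^\zeta L(G(x_\zeta))\frac{d\zeta}\zeta,\qquad\frac d{dx}p_+(e^x)=\frac1{2\pi i}\int_\Gamma e^\zeta L(G(x_\zeta))\,d\zeta .
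\end{equation}
Now (a) follows from \eqref{G1} and symmetry. For (c) and (d), insert \eqref{G2} in \eqref{contour}, use that $L$ is Lipschitz in the strip, and compute the residues.

For (b), differentiate the first formula of \eqref{contour} under the integral sign. By \eqref{G1},
\[
\Big|\frac d{dx}u(e^x)\Big|\le Ce^{-|G(x)|}\big(|c_+-c_-|+D(x)\big).
\]
If $c_+=c_-$, this suffices. Otherwise $1\le(c_--c_+)G'+D$, and so $\int_Je^{-|G|}\le2+\int_JD$. \qed

\subsection*{Proof of Lemma \ref{typ}}
Let $T_n$ be the hitting time of $n$ by $w$, and put $\xi_n=\int_0^{T_n}e^{w-n}$. From any starting point below $n$, the expectation of this integral is at most $\int_{-\infty}^n2(n-r)e^{r-n}dr=2$. So $\EE e^{\xi_n/4}\le2$ by Khasminskii's lemma. Let $\xi_n'$ be the time that $w$ needs after $T_{n-1}$ to leave $(n-2,n)$. Then $\PP(\xi_n'<\eps)\le4e^{-1/(2\eps)}$.

For $x\ge2$ and $n=\lfloor M(x)\rfloor$ we have
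\[
e^{n-2}\xi'_{\max(n,1)}\le S(\tau(x))\le e^{n+1}\xi_{n+1}.
\]
A union bound over $n\le H$, applied to $w$ and to $-w$, gives the estimate for $\Xi$.

The conditions on $\tau$ and on $\max|w|$ fail with probability at most $Ce^{-cH}$. For the condition on $W$, divide $[0,H/2]$ into intervals of length $\sqrt H$. Recall that $W(y)=2\iint_{0<r<r'<y}e^{w(r')-w(r)}\,dr\,dr'$. By scaling, the intervals independently contribute at least $\exp(H^{1/4})$ to this integral, each with probability at least $c$. So this condition fails with probability at most $Ce^{-c\sqrt H}$. Summing over $H,2H,\dots$ finishes the proof. \qed

\subsection*{Proof of Lemma \ref{crude}}
On each half-line put $\Lambda=\log(SV)$. Define $y_0$ by $\Lambda(y_0)=1$, and let $y_{n+1}$ be the first point at which both $S$ and $V$ are at least twice their values at $y_n$. Put $x_n=\Lambda(y_n)$, so that $x_{n+1}\ge x_n+1$. By \eqref{KK}, $\Phi(x_n)$ is within $\log2$ of $\log S(y_n)$, and $x_n-\Phi(x_n)$ is within $\log2$ of $\log V(y_n)$. One of $S,V$ exactly doubles on $[y_n,y_{n+1}]$. Hence the integral over $[x_n,x_{n+1}]$ of either $\Phi'$ or $1-\Phi'$ is at most $3\log2$.

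Let $\nu$ be the number of $n$ with $y_n\le\tau(H)$ and $x_n\le H$. We have $\Lambda(\tau(H))\ge H-2\Xi(H)$. So $[1,H]$ is covered by one interval of length $2\Xi(H)$ and by at most $\nu_++\nu_-$ intervals on which $\int D\le6\log2$ for suitable $c_\pm$. By Lemma \ref{inv}(b), the variable
\[
R(H)=1+\nu_++\nu_-+\Xi(H)+\#\{\text{switches in }[1,H]\}
\]
bounds the counts as required. The last two terms have exponential moments that are polynomial in $H$, by Lemma \ref{typ} and the Poisson property. By H\"older's inequality, it remains to prove the same for $\nu$.

Fix a small $\delta>0$, and call step $n$ \emph{short} if $x_{n+1}\le(1+\delta)x_n$. We claim that, given the path up to $y_n$, this has probability at most $7\delta$ whenever $x:=x_n$ exceeds a constant $x_*(\delta)$. Put $h_1=\log S(y_n)$ and $h_0=-\log V(y_n)$, so that $h_1-h_0=x$. Let $T$ be the first time from $y_n$ on at which $w\notin(h_0-2\delta x,h_1+2\delta x)$. For large $x$, outside an event of conditional probability $\delta$, we have $T-y_n\le x^3$, and $w$ oscillates by less than $\delta x/2$ on $[T,T+1]$. In that case $\Lambda(T+1)>(1+\delta)x$.

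If the step is also short, then both $S$ and $V$ double before $T+1$. This takes time at most $x^3+1$, so on $[y_n,T]$ the path must visit both $[h_1-\delta x,\infty)$ and $(-\infty,h_0+\delta x]$. By the gambler's ruin formula, applied after the first of these visits, this has probability at most $6\delta$. The claim follows.

Given $Z$, choose $\delta$ with $7\delta Z\le1/2$. Once $x_n>x_*$, the product of a factor $Z$ for each step and a further factor $1/(2Z)$ for each step that is not short is a supermartingale. At most $x_*$ steps start below $x_*$. Among the steps that start below $H$, at most $1+\log H/\log(1+\delta)$ are not short. Optional stopping at the first $x_n>H$ gives $\EE Z^\nu\le CH^C$. \qed

\subsection*{Proof of Lemma \ref{clean}}
Put $\rho=\sqrt{\log H}$. By \eqref{PhiM}, $|G-\Delta|\le2\rho+2$ on $[2,H]$.

\emph{Step 1: preliminary bounds.} By \eqref{Fb} and \eqref{far},
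\begin{equation}\label{tail}
F(t,y)\le\exp(-y^{1/4}/2)\qquad\text{for }y\ge H^5,\ t\le2e^H .
\end{equation}
So $\beta(t)$ and $\Ew X_t^2$ are at most $H^C$ for these $t$. On $[0,1/H]$ the range of $w$ is at most $1$. Taking $y'=1/H$ and $y=y'/10$ in \eqref{Fb} therefore gives
\begin{equation}\label{low}
\beta(t)\ge\frac1{20H}\qquad\text{for }t\ge1 .
\end{equation}

We claim that $\beta$ and $\bar X$ are twice continuously differentiable on $[2,e^H]$, with
\begin{equation}\label{der}
t|\beta'(t)|+t^2|\bar X''(t)|\le H^C .
\end{equation}
Let $f_n(t)=\int_n^{n+1}y\,q_t(0,y)\,dV(y)$ be the contribution of one unit interval to either mean. By the spectral theorem, $q_t(0,\cdot)$ extends analytically to $\operatorname{Re}t>1$, with $L^2(dV)$ norm at most $q_2(0,0)^{1/2}$. Since $q_t(0,0)$ decreases in $t$, Fact \ref{Krein} and \eqref{PhiM} give $q_2(0,0)\le C/m(e^{-2})\le CH$. With \eqref{far}, we get $|f_n|\le\Omega_n:=e^{C(n+H)}$ in this half-plane.

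On the real interval $[t/2,3t/2]$ we have $|f_n|\le\eps_n$, where $\eps_n=n+1$ for $n<H^5$, and $\eps_n=(n+1)\exp(-n^{1/4}/2)$ otherwise. Apply the two-constants theorem in the two half-discs on this interval. It gives $|f_n|\le C\eps_n$ in the disc with center $t$ and radius $t/(4\log(e\Omega_n/\eps_n))$. By Cauchy's estimate,
\[
t|f_n'(t)|+t^2|f_n''(t)|\le C\eps_n(n+H)^2 .
\]
Summing over $n$ proves the claim.

\emph{Step 2: proof of \textup{(a)}.} Suppose that $\Delta(x)\ge\log^2H$. Then $x\ge\log^2H$. Put $t=e^x$. By Lemma \ref{inv}(a), $p_-\le\exp(-\frac12\log^2H)$ on $[t/2,t]$, which proves the assertion about $u$. By Cauchy--Schwarz, the negative part of $X_t$ has mean at most $H^C\exp(-\frac14\log^2H)$. By \eqref{conv} and \eqref{low}, its positive part has mean at least $\beta_+(t/2)/2\ge1/(40H)$. So $\bar X(t)>0$. The case $\Delta(x)\le-\log^2H$ is symmetric.

\emph{Step 3: proof of \textup{(b)} for $u$.} Let the visit be $[\sigma,\sigma+2\ell]$. By symmetry we may assume $v_+=0$ and $v_-=1$ on it. On each half-line put $y_1=\tau(\sigma)$ and $y_2=\tau(\sigma+2\ell)$. Write $o_*$ for any quantity that is $O(e^{-c\ell})$. Cleanliness and the bound $y_2\le H^3$ give
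\[
S_+(y_2)=(1+o_*)S_+(y_1),\qquad V_-(y_2)=(1+o_*)V_-(y_1).
\]
On both half-lines, $\log(SV)$ is within $2\rho$ of $\sigma$ at $y_1$, and within $2\rho$ of $\sigma+2\ell$ at $y_2$. Let $J=[\sigma+\ell/4,\sigma+7\ell/4]$. Applying \eqref{KK} at $y_1$ and at $y_2$, we find that for $x\in J$,
\[
m_+(e^{-x})=\frac{1+o_*}{S_+(y_1)},\qquad m_-(e^{-x})=(1+o_*)\,e^{-x}V_-(y_1).
\]
Put $\mu=1/(S_+(y_1)V_-(y_1))$, $c_+=0$ and $c_-=1$. Then $G(x)=x+\log\mu+o_*$ on $J$, and $\int_JD=o_*$. By Lemma \ref{inv}(d), if $[\log t,\log t+1]\subset J$, then
\begin{equation}\label{cross}
p_-(t)=e^{-\mu t}+o_*,\qquad t\,u'(t)=2\mu te^{-\mu t}+o_* .
\end{equation}

By (a), it is enough to study the zone $|\log t-\sigma-\ell|\le\log^2H$. Within the visit, $u<-\kappa$ and $\bar X<0$ before this zone, while $u>\kappa$ and $\bar X>0$ after it. In the zone, \eqref{cross} shows that $u'>0$ wherever $|u|\le\kappa$. So $N_\kappa$ and $N_0$ equal one.

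\emph{Step 4: proof of \textup{(b)} for $\bar X$.} On the left half-line,
\[
W(y_1)\le e^{\sigma+2\rho},\qquad W(y_2)\ge V(y_1)\big(S(y_2)-S(y_1)\big)\ge\tfrac14e^{\sigma+2\ell-2\rho}.
\]
Use \eqref{Fb} with $y'=y_1$ for the lower bound and with $y'=y_2$ for the upper bound. For $\log t\in J$ and all $y$, this gives
\[
F_-(t,y)=\big(1-V_-(y)/V_-(y_1)\big)^++o_* .
\]
Together with \eqref{tail}, it shows that $\beta_-(t)=\beta_0+o_*$ for $\log t\in J$, where $\beta_0\ge0$ does not depend on $t$.

Let $t$ be within a factor $2$ of the zone. In \eqref{conv}, the values of $r$ with $t-r\le te^{-\ell/2}$ have $d\beta_\pm$-mass $o_*$, by \eqref{der}. For the other values, \eqref{cross} applies to $p_\pm(t-r)$. Moreover, $d\beta_-$ gives mass $o_*$ to $[te^{-\ell/2},t]$, and $e^{-\mu(t-r)}=e^{-\mu t}+o_*$ for $r\le te^{-\ell/2}$. Hence
\[
\bar X(t)=f(t)+o_*,\qquad\text{where}\quad f(t)=\int_0^t\big(1-e^{-\mu(t-r)}\big)\,d\beta_+(r)-\beta_0e^{-\mu t}.
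\]
Note that $f'=\mu(\beta_+-f)$. Choose $h=e^{-c\ell}$ with $c$ so small that the error above is at most $h^2$.

Suppose that $\bar X(t)=0$ for some $t$ in the zone, where $|\log(\mu t)|\le2\log^2H$. Then $|f(t)|\le h^2$. The equation for $f$ and \eqref{low} give
\[
\bar X(t+ht)\ge\frac{1-e^{-\mu ht}}{20H}-2h^2\ge h\exp(-3\log^2H).
\]
On the other hand, $\bar X(t+ht)\le ht\bar X'(t)+h^2H^C$ by \eqref{der}. Since $\ell=\log^3H$, these two inequalities force $\bar X'(t)>0$. So $\bar X$ has positive derivative at each of its zeros in the zone, and it therefore has exactly one. \qed

\begin{thebibliography}{99}

\bibitem{BR} T. Brox, \emph{A one-dimensional diffusion process in a Wiener medium}, Ann. Probab. 14 (1986), 1206--1218.

\bibitem{C1} D. Cheliotis, \emph{Diffusion in random environment and the renewal theorem}, Ann. Probab. 33 (2005), 1760--1781.

\bibitem{C2} D. Cheliotis, \emph{Localization of favorite points for diffusion in a random environment}, Stochastic Process. Appl. 118 (2008), 1159--1189.

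\bibitem{DGZ} A. Dembo, A. Guionnet and O. Zeitouni, \emph{Aging properties of Sinai's model of random walk in random environment}, arXiv:math/0105215.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DE} A. Devulder, \emph{Persistence of some additive functionals of Sinai's walk}, Ann. Inst. H. Poincar\'e Probab. Statist. 52 (2016), 1076--1105.

\bibitem{IM} J.-P. Imhof, \emph{On the range of Brownian motion and its inverse process}, Ann. Probab. 13 (1985), 1011--1017.

\bibitem{KW} S. Kotani and S. Watanabe, \emph{Krein's spectral theory of strings and generalized diffusion processes}, Lecture Notes in Math. 923, Springer, 1982, 235--259.

\bibitem{LMF} P. Le Doussal, C. Monthus and D. S. Fisher, \emph{Random walkers in one-dimensional random environments: exact renormalization group analysis}, Phys. Rev. E 59 (1999), 4795--4840.

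\bibitem{NP} J. Neveu and J. Pitman, \emph{Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion}, Lecture Notes in Math. 1372, Springer, 1989, 239--247.

\bibitem{RI} H. Rieger and F. Igl\'oi, \emph{Average persistence in random walks}, arXiv:cond-mat/9808290.

\bibitem{SSV} R. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions}, 2nd ed., de Gruyter, 2012.

\bibitem{SC} S. Schumacher, \emph{Diffusions with random coefficients}, Contemp. Math. 41 (1985), 351--356.

\bibitem{SI} Ya. G. Sinai, \emph{The limiting behavior of a one-dimensional random walk in a random medium}, Theory Probab. Appl. 27 (1982), 256--268.

\bibitem{WA} S. Watanabe, \emph{Generalized arc-sine laws for one-dimensional diffusion processes and random walks}, Proc. Sympos. Pure Math. 57 (1995), 157--172.

\end{thebibliography}

\end{document}
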